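\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem*{hyp}{Noisy XOR hypothesis}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Smooth}{Smooth}
\DeclareMathOperator{\Filter}{Filter}
\DeclareMathOperator{\HFit}{HFit}
\allowdisplaybreaks

\title{Computationally Optimal Clustering of Multi-layer Networks\\ under Heterogeneous Mixture Block Models}
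\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the clustering of $n$ networks on $d$ common nodes, each drawn from one of a fixed number of unknown block models. An oracle that knows the models has error $\exp(-[1+o(1)]I^*)$, where $I^*$ is the smallest Chernoff information between two of them. A polynomial-time method was known to match the oracle for two components, under homogeneity, balance and spectral conditions. We prove that one can be matched to it whenever $I^*\gg1+d/\sqrt n$ and every component holds a constant fraction of the layers. The edge probabilities may vanish or have different orders, the communities may have any sizes, and no eigenvalue condition is imposed. The same holds for degree-corrected mixed-membership components with arbitrary degree parameters, once $n$ exceeds a power of $\log d$, and for count-weighted networks. Under the noisy XOR hypothesis, the power of $d$ in the condition cannot be lowered for any polynomial-time method. The main tool is a polynomial-time estimator of an arbitrary matrix of fixed nonnegative rank whose squared Hellinger error is nearly linear in the dimension.
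\end{abstract}

\section{Introduction}\label{sec:intro}

In studies of brain connectivity or international trade, one observation is a whole network, and the sample is a stack of networks, or layers, on the same nodes. A basic task is to group the layers by the mechanism that produced them. Such networks are seldom homogeneous. They contain hubs and nearly isolated nodes, dense cores and almost empty regions. The difference between two groups of layers can lie in any of these parts, and it can disappear when the layers are averaged.

The standard model for this task is the mixture multi-layer stochastic block model (MMSBM) of Jing, Li, Lyu and Xia \cite{JLLX}. Lyu, Li and Xia \cite{LLX} identified its optimal error exponent as the Chernoff information $I^*$, and attained it by tensor initialization and likelihood refinement. Their end-to-end guarantee concerns two components and $n=O(d)$. It requires all edge probabilities to have the same order, balanced communities, bounds on several condition numbers, and a spectral gap in the sum of the layers. They leave open how to initialize when assortative and disassortative layers are mixed, and where the computational limit lies in more general models.

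Two lines of work bear on these questions. The first develops spectral methods for sparse layers \cite{LeiLin,VL,Pensky,WLZ}. These give consistency or exact recovery under signal or spectral conditions; to our knowledge they do not give the sharp exponent. Sharp exponents are available for Gaussian low-rank mixtures \cite{LyuXia}, and for sub-exponential mixtures from a good starting point \cite{DGGT}. The second line concerns hardness. For a symmetric model with two communities, Lei, Zhang and Zhu \cite{LZZ} showed that low-degree tests fail below a density that corresponds to $I^*\asymp d/\sqrt n$, up to logarithms, although exhaustive search works far below it. They asked for a lower bound by reduction.

This paper shows that the barrier of that symmetric model is the only one. For every MMSBM with a fixed number of components and communities, and layer classes of comparable size, a polynomial-time algorithm attains the error $\exp(-[1-o(1)]I^*)$ with probability tending to one as soon as
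\begin{equation}\label{eq:intro}
I^*\gg 1+\frac{d}{\sqrt n}.
\end{equation}
There is no logarithmic factor in \eqref{eq:intro}, and the block matrices enter only through $I^*$. The result extends to components with arbitrary degree parameters and mixed memberships. A reduction from noisy XOR shows that $d$ cannot be replaced by $d^{1-\delta}$.

The difficulty is that $I^*$ is a Hellinger-type quantity, while spectral methods work in Euclidean norms. When edge probabilities have different orders, the noise of the dense blocks can hide all the information in the sparse ones. Rescaling would help, but it requires the variances, which are the unknown probabilities themselves. We break this circle by an iteration. Suppose a block matrix describes the variances up to a constant factor, except for a total mass $h$. Then a convex program on each block gives an estimate with squared Hellinger error of order $\sqrt{dh}$. Rounding this estimate gives a better description of the variances, and the iteration stops at $h\asymp d$. For low-rank count matrices, the polynomial-time guarantees that we know without lower bounds on the entries are in $\ell_1$ loss \cite{HKKV,JO,CKT}. They give the square root of the Hellinger rate needed here.

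Several ingredients are borrowed. The use of Grothendieck's inequality follows \cite{AN,GV}. Convex self-representation appears in \cite{EV,BRRT}, and the rounding is the filtering method of \cite{LV}. Inner products between distinct samples are used in \cite{Ndaoud,LeiLin}, normalization by an extra sample in \cite{DK}, and truncated likelihood ratios in \cite{Huber}.

Section~\ref{sec:binary} gives the model, the algorithms and the theorems for binary networks. Section~\ref{sec:count} treats count networks, and Section~\ref{sec:disc} discusses limitations. The proofs are in the appendices.

For a matrix $A$, we write $A_j$ for its $j$-th row and $\|A\|_1,\|A\|_\infty$ for its entrywise norms. Square roots, ratios, positive parts and the product $\circ$ act entrywise, with $0/0=0$. For nonnegative matrices, $H(A,B):=\fro{\sqrt A-\sqrt B}$. The symbol $\omega$ ranges over pairs $(j,k)$ with $j<k$. A partition of the nodes is identified with the projection $\Pi$ that averages within its classes. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ if also $y\lesssim x$.

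\section{Two-stage clustering for heterogeneous binary networks}\label{sec:binary}

\subsection{Heterogeneous mixture block model}

We observe symmetric matrices $X_1,\dots,X_n$ with zero diagonal. Given unknown labels $z^*\in[M]^n$, with $M\ge2$, the entries are independent and
\begin{equation}\label{eq:model}
X_i(\omega)\sim{\rm Bernoulli}\big(P_{z_i^*}(\omega)\big),\qquad
P_m=Z_mB_mZ_m^\top,\quad Z_m\in\R_+^{d\times r},\quad B_m=B_m^\top\in\R_+^{r\times r}.
\end{equation}
The MMSBM is the case in which every row of every $Z_m$ is a standard basis vector. General rows allow arbitrary degree parameters and mixed memberships, which may differ between components. We assume only that
\begin{equation}\label{eq:assume}
\max_m\|P_m\|_\infty\le\bar p<1,\qquad \min_m|\{i:z_i^*=m\}|\ge n/\alpha .
\end{equation}
The numbers $M,r,\alpha,\bar p$ are fixed and known. The loss $\err(\wh z,z^*)$ is the fraction of wrongly labelled layers, minimized over permutations of $[M]$.

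Let $f_P$ be the law of a layer with mean $P$. Define
\[
I_s(P,P'):=-\log\sum_x f_P(x)^{1-s}f_{P'}(x)^s,\qquad
I(P,P'):=\sup_{0<s<1}I_s(P,P'),\qquad I^*:=\min_{m\ne m'}I(P_m,P_{m'}).
\]
We also use $D_{mm'}:=\sum_{j\ne k}\big(\sqrt{P_m(j,k)}-\sqrt{P_{m'}(j,k)}\big)^2$, which has the same order as $I(P_m,P_{m'})$. Put
\[
J:=1+\frac d{\sqrt n}+\frac{\Lambda d}{n},\qquad
\Lambda:=\begin{cases}1&\text{under the MMSBM},\\ \log^{8Mr}(nd)&\text{under the general model \eqref{eq:model}.}\end{cases}
\]
Thus $J\asymp1+d/\sqrt n$ under the MMSBM, and also in general when $n\ge\Lambda^2$.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$ there are a constant $C=C(\epsilon,M,r,\alpha,\bar p)$ and a randomized algorithm, running in time polynomial in $n$ and $d$, with the following property. Under \eqref{eq:model} and \eqref{eq:assume}, if $n\ge C$ and $I^*\ge CJ$, then
\[
\PP\Big\{\err(\wh z,z^*)\le\exp\big(-(1-\epsilon)I^*\big)\Big\}\ge1-\epsilon .
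\]
\end{theorem}

If $n\to\infty$ and $I^*/J\to\infty$, we may let $\epsilon\to0$ slowly. This gives the statement in the introduction. In particular, all labels are recovered with probability tending to one if also $I^*\ge(1+\delta)\log n$ for a fixed $\delta>0$.

For example, let $n=d^2$ and $M=2$. Suppose the components share a dense community on half of the nodes, and differ only on the other half, where the edge probabilities have order $d^{-2}\log n$. Then $\fro{P_1-P_2}\to0$ while the largest variance is a constant, and the average layer need not show the sparse communities at all. Theorem~\ref{thm:main} still gives exact recovery down to $I^*=(1+\delta)\log n$.

\subsection{Estimation in Hellinger distance}

For a square matrix $Y$, define the convex function $\cost(Y):=\sum_j\big(\|Y_j\|_2^2+\|Y_j\|_\infty\big)$. The estimator uses two properties of the mean matrix.

\begin{definition}
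Let $K\ge1$. A symmetric $P\in\R_+^{d\times d}$ is \emph{$K$-regular} if the following hold.
\begin{enumerate}
\item[(R1)] The nodes fall into at most $K$ classes, such that $P(j,k)\le2P(j',k)+d^{-2}$ for all $k$ whenever $j$ and $j'$ are in the same class.
\item[(R2)] For every $S\subseteq[d]$, the submatrix $P_S$ of the rows in $S$ satisfies $YP_S=P_S$ for some $Y\in\R^{S\times S}$ with $\cost(Y)\le K$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:regular}
Let the $P_m$ be as in \eqref{eq:model}, with entries at most $\bar p\in(0,\infty)$. Let $P=W\circ\sum_mc_mP_m$, where $c_m\ge0$, $\sum_mc_m\le n$, and $W$ is a symmetric $0$--$1$ matrix that is constant on the blocks of a partition with $L$ classes. Then $P$ has rank at most $MrL$ and is $K$-regular with
\[
K=\max\big\{L(\ell+1)^{Mr},\ 3(MrL)^2\log_2(2d)\big\},\qquad \ell=\lceil\log_2(2+r\bar pnd^2)\rceil .
\]
Under the MMSBM one can take $K=2Lr^M$.
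\end{lemma}

The first subroutine denoises a single block. For $q\ge0$ and $h>0$, let
\[
\|A\|_\sharp:=\sup_{W\neq0}\frac{\ip AW}{\sqrt q\,\fro W+\sqrt h\,\|W\|_\infty},
\]
and let $\|A\|_\flat\le\|A\|_\sharp$ be the same supremum over $W$ of rank one. The noise will be small in $\|\cdot\|_\flat$, whereas we need an error that is small in $\|\cdot\|_\sharp$. A computable version of $\|\cdot\|_\flat$ is
\[
\|A\|_{\rm sdp}:=\max_{s,s'}\ \frac1{\sqrt{qss'}+\sqrt h}\ \max\sum_{j,k}A(j,k)\ip{u_j}{v_k}.
\]
Here $s,s'$ are positive integers, at most the numbers of rows and columns. The inner maximum is over vectors of length at most one with $\sum_j\|u_j\|^2\le s$ and $\sum_k\|v_k\|^2\le s'$. Define
\[
\Smooth(X;K,q,h):=\wh YX,\qquad \wh Y\in\operatorname*{arg\,min}_{\cost(Y)\le K}\|X-YX\|_{\rm sdp}.
\]
This convex program can be solved to any required precision in polynomial time, and we ignore the numerical error.

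\begin{lemma}\label{lem:smooth}
Let $P$ be a real matrix with $P=YP=PY'^\top$ for some $Y,Y'$ of cost at most $K$. Then every $X$ satisfies
$\|\Smooth(X;K,q,h)-P\|_\sharp\le11K^2\|X-P\|_\flat$.
\end{lemma}

The second subroutine is the filtering method of \cite{LV}, stated without a triangle inequality.

\begin{lemma}\label{lem:filter}
Let $c(j,j')\ge0$ be symmetric. Suppose that $\sum_{j,j'}\Pi_0(j,j')c(j,j')\le\nu$ for some partition $\Pi_0$ with at most $K$ classes. A polynomial-time procedure $\Filter(c,K)$ assigns each $j$ to a center $\pi(j)$, using at most $2K$ centers, so that
\[
\sum_j\min_{j'}\big\{c(j,j')+c(j',\pi(j))\big\}\le4\nu .
\]
\end{lemma}

To compare matrices up to a factor $\kappa\ge1$, we use
\[
\dis_\kappa(A,B):=\|(A-\kappa B)_+\|_1+\|(B-\kappa A)_+\|_1 .
\]

\begin{algo}[$\HFit$]\label{alg:fit}
The inputs are a symmetric count matrix $X$ and numbers $K$ and $t\ge d$. Put $h_*=C_1K^8t$, where $C_1$ is a large absolute constant. Start from the trivial partition $\Pi$, from $Q=0$, and from the smallest $h\in\{h_*,2h_*,4h_*,\dots\}$ with $h\ge2\|X\|_1+h_*$. While $h\ge h_*$, do the following.
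\begin{enumerate}
\item On each block of $\Pi$, apply $\Smooth(\cdot\,;K,q,h)$ to $X$, where $q$ is the value of $Q$ on that block. Assemble the results into a matrix $A$, and put $\wh P=(A_++A_+^\top)/2$.
\item Replace $\Pi$ by the partition from $\Filter(c,K)$, where $c(j,j')=\dis_8(\wh P_j,\wh P_{j'})$.
\item Set $Q=\Pi\wh P\Pi$ and halve $h$.
\end{enumerate}
Return $\wh P$ and $\Pi$.
\end{algo}

\begin{theorem}\label{thm:fit}
Let $X$ be symmetric, with independent entries on and above the diagonal, each of which is a Poisson variable or a sum of independent Bernoulli variables. Suppose that $P=\E X$ is $K$-regular. With probability at least $1-e^{-t}$, the output of Algorithm~\ref{alg:fit} satisfies
\[
H^2(\wh P,P)\le CK^8t,\qquad \|(P\Pi-CP)_+\|_1\le CK^8t,
\]
where $C$ is an absolute constant. The partition $\Pi$ has at most $2K$ classes.
\end{theorem}

For a block model with a fixed number of communities, the error is $O(d)$, whatever the block matrix and the community sizes. From now on $\HFit$ is run with $t=d$ and with $K$ from Lemma~\ref{lem:regular}. Its error is then $O(\Lambda d)$.

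\subsection{Two-stage network clustering}

Fix a large power of two $L$, depending on $\epsilon$. Give every node an independent uniform colour in the group $\mathbb F_2^{\log_2L}$, and give every pair the sum of the colours of its nodes. Discard the pairs of colour zero, and reserve $2(M-1)$ other colours. Keeping only the pairs of one reserved colour, in all layers, gives a \emph{reserved copy} of the data. The pairs of all unreserved nonzero colours form the \emph{main copy}. Given the colours, the copies are independent and have the same layer labels. Their mean matrices have the form $W\circ P_m$ of Lemma~\ref{lem:regular}, with zero diagonal.

An estimated probability can be wrong by a large factor on some edges, so we truncate the likelihood ratio. Put $\eta(p)=\log\{p/(1-p)\}$ and $\psi_p(x)=\log\{1+p(e^x-1)\}$. For mean matrices $A,A'$, let $\phi_{A,A'}$ be $\eta(A')-\eta(A)$ truncated to $[-L^2,L^2]$, with value zero where both means vanish. Define
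\[
\Psi_A(\phi):=\sum_\omega\psi_{A(\omega)}(\phi(\omega)),\qquad
F_s(\phi;A,A'):=-(1-s)\Psi_A(s\phi)-s\Psi_{A'}(-(1-s)\phi).
\]
Take $\phi=\phi_{A,A'}$, and let $s$ maximize $F_s(\phi;A,A')$ over $\{1/L,\dots,1-1/L\}$. The \emph{truncated test} prefers $A'$ to $A$ if
\begin{equation}\label{eq:test}
\sum_\omega\phi(\omega)X(\omega)\ge\Psi_A(s\phi)-\Psi_{A'}(-(1-s)\phi).
\end{equation}

\begin{algo}[Two-stage network clustering]\label{alg:two}
Colour the pairs, and divide the layers at random into two halves. For each half, do the following.
\begin{enumerate}
\item Run an initialization on the reserved copies of this half. It returns sets of layers $\cT_1,\dots,\cT_M$.
\item On the main copy, compute $\wh P_m=|\cT_m|^{-1}\HFit(\sum_{i\in\cT_m}X_i)$. Truncate its entries at $\bar p$, and set them to zero outside the main copy.
\item For every layer in the other half, apply \eqref{eq:test} to each pair $\wh P_m,\wh P_{m'}$ with $m<m'$. Assign the label that wins all its tests, or any label if there is none.
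\end{enumerate}
Match the labels of the two halves by minimizing the total squared Hellinger distance between matched estimates.
\end{algo}

\subsection{Provable initialization without spectral conditions}

The distances between components can have different orders, and a dense component can hide the difference between two sparse ones. We therefore split the layers recursively, and estimate the variances again after each split. Put $n_0=\lfloor n/(\alpha4^M)\rfloor$.

\begin{algo}[Split]\label{alg:split}
The inputs are a set of layers $\cT$ and two reserved copies $X',X''$.
\begin{enumerate}
\item Draw $u$ uniformly from $[L]$. Send each layer of $\cT$ independently to one of the folds $\cN_1,\dots,\cN_4$, with probability $L^{-u}$ each, and otherwise to $\cN_0$.
\item Let $\Pi$ be the partition from $\HFit(\sum_{i\in\cN_1}X_i')$, and let $\mathcal C(k)$ be the class of node $k$. Put
\[
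U=\sum_{i\in\cN_2}X_i',\qquad R(j,k)=\frac{1+\sum_{l\in\mathcal C(k)}U(j,l)}{|\mathcal C(k)|},\qquad V=U+R+R^\top .
\]
\item For $i\in\cN_3$ and $i'\in\cN_4$, compute $\sum_\omega X_i'(\omega)X_{i'}'(\omega)/V(\omega)$. Center the rows and then the columns of this matrix, and call the result $G$. Put $\wh G=\Smooth(G;2M,0,1)$. Partition $\cN_3$ by $\Filter(c,M)$, where $c$ is the $\ell_1$ distance between rows of $\wh G$. Keep the classes with at least $n_0L^{-u}/(2M)$ layers.
\item For each kept class $\mathcal A$, put $\wh P_{\mathcal A}=|\mathcal A|^{-1}\HFit(\sum_{i\in\mathcal A}X_i'')$. Let $\wh P,\wh P'$ be the two of these estimates that are farthest apart in $H$. Define the score $\wh D=H^2(\wh P,\wh P')$ and $\phi=(\wh P-\wh P')/(\wh P+\wh P')$.
\item Sort the numbers $y_i=\ip\phi{X_i''}$, $i\in\cN_0$. Choose $k\in[n_0,|\cN_0|-2n_0]$ to maximize $y_{(k+n_0)}-y_{(k)}$, and cut $\cN_0$ in two at the midpoint of this interval.
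\end{enumerate}
If a step is undefined, the score is zero and the cut is arbitrary.
\end{algo}

The initialization starts with one set, consisting of all layers of the given half. In each of $M-1$ rounds, it runs Split on every current set with two unused reserved copies. It then replaces the set with the highest score by the two parts of its cut.

In the next two theorems, $L$ is sufficiently large in terms of $\epsilon,M,\bar p$, and the constants depend on $\epsilon,M,r,\alpha,\bar p,L$.

\begin{theorem}\label{thm:init}
If $n\ge C$ and $I^*\ge CJ$, then with probability at least $1-\epsilon/4$ the initialization returns sets that satisfy, after relabelling,
\[
|\cT_m|\ge n_0,\qquad \sum_{i\in\cT_m}D_{z_i^*m}\le n,\qquad m\in[M].
\]
\end{theorem}

\subsection{Statistical guarantee and oracle property}

The refinement does not need the term $d/\sqrt n$. That term arises only in the initialization.

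\begin{theorem}\label{thm:refine}
There are constants $c,C>0$ with the following property. Suppose that $n\ge C$ and $I^*\ge C(1+\Lambda d/n)$. Suppose that on each half, with probability at least $1-\epsilon/4$, the initialization returns sets with $|\cT_m|\ge n_0$ and $\sum_{i\in\cT_m}D_{z_i^*m}\le cnI^*$ for all $m$, after relabelling. Then Algorithm~\ref{alg:two} has error at most $\exp(-(1-\epsilon)I^*)$ with probability at least $1-\epsilon$.
\end{theorem}

Theorem~\ref{thm:main} follows at once from Theorems~\ref{thm:init} and~\ref{thm:refine}. The testing bound of \cite{LLX} extends to our setting, and shows that $I^*$ remains the oracle exponent for each choice of the components.

\begin{lemma}\label{lem:oracle}
Let $P,P'$ have entries at most $\bar p$, and let $I=I(P,P')$ be sufficiently large. The two error probabilities of any test of $f_P$ against $f_{P'}$ sum to at least $\exp(-I-CI^{3/4})$, where $C$ depends only on $\bar p$.
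\end{lemma}

\subsection{Computational lower bound}

A sample of noisy $k$-XOR is a uniform tuple $(j_1,\dots,j_k)\in[N]^k$ together with a sign $\xi$. In the planted case, hidden vectors $x_1,\dots,x_k\in\{\pm1\}^N$ are drawn uniformly, and $\xi=x_1(j_1)\cdots x_k(j_k)$ with probability $3/4$, independently for each sample. In the null case, the signs are independent and uniform.

\begin{hyp}
For fixed $k\ge3$ and $\delta>0$, no randomized polynomial-time algorithm distinguishes the two cases from $O(N^{k/2-\delta})$ samples with advantage $1/3$ for all large $N$.
\end{hyp}

This is a standard unproved assumption; see \cite{FPV,KMOW,BH}. The partite form above follows from the usual one by keeping the samples that have one variable in each of $k$ fixed blocks.

\begin{theorem}\label{thm:hard}
Assume the noisy XOR hypothesis. Fix integers $a,b$ with $0<b<2a$, and fix $0<\delta<1-b/(2a)$. Let $d=2N^a$ and $n=N^b$. No polynomial-time algorithm achieves $\err(\wh z,z^*)\le0.49$ with probability at least $2/3$, for all large $N$, over the MMSBMs with $M=2$, $r=4$, $\alpha=3$ and
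\[
I^*\ge d^{1-\delta}/\sqrt n .
\]
This remains true if all edge probabilities are within a factor of three of one another.
\end{theorem}

Theorem~\ref{thm:hard} covers $n\asymp d^\beta$ for every rational $\beta\in(0,2)$. For $n\gtrsim d^2$, condition \eqref{eq:intro} is just $I^*\to\infty$, which the oracle needs as well.

\section{Two-stage clustering for heterogeneous count networks}\label{sec:count}

For count-weighted layers, replace the Bernoulli law in \eqref{eq:model} by the Poisson law, and let $\bar p$ be any fixed positive number. In the truncated test, use $\eta(p)=\log p$ and $\psi_p(x)=p(e^x-1)$.

\begin{theorem}\label{thm:poisson}
With these changes, Theorems~\ref{thm:main}, \ref{thm:init}, \ref{thm:refine} and~\ref{thm:hard} and Lemma~\ref{lem:oracle} hold for count networks.
\end{theorem}

The appendices treat both edge distributions together. The Poisson result of \cite{LLX} assumes a good initialization and intensities bounded away from zero. Neither is assumed here.

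Theorem~\ref{thm:fit} also applies outside network clustering. Let $F$ be a $d\times d$ probability table of nonnegative rank $r$, as in a topic model. Suppose we observe independent Poisson counts $X$ with mean $NF$, where $N\ge2$. Apply Lemma~\ref{lem:regular} and Theorem~\ref{thm:fit} to the matrix $\left(\begin{smallmatrix}0&X\\X^\top&0\end{smallmatrix}\right)$. This gives a polynomial-time estimator with
\[
H^2(\wh F,F)\le C_r\,\frac{d\log^{16r}(dN)}N
\]
with probability at least $1-e^{-2d}$. No separability condition or lower bound on the entries is needed.

\section{Discussions}\label{sec:disc}

Theorem~\ref{thm:hard} is a statement about the worst case in the class, and particular models can be easier. Under its spectral conditions on the sum of the layers, the method of \cite{LLX} can work below $d/\sqrt n$. Theorem~\ref{thm:main} does not cover that regime, although Theorem~\ref{thm:refine} applies there given a suitable initialization.

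Our guarantees hold in probability, and we have not bounded the expected loss. The constants are large, and the algorithm is not proposed as a practical one. The exponent of the logarithm in $\Lambda$ grows with $r$. It is open whether a Hellinger error of $d\cdot{\rm poly}(r,\log d)$ is possible in polynomial time, and whether nonnegative rank can be replaced by ordinary rank.

\appendix
\section{Proofs of main results}

The function $H^2$ is jointly convex and positively homogeneous. The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:basic}
\begin{aligned}
\fro{\sqrt A\circ W}&\le\fro{\sqrt B\circ W}+\|W\|_\infty H(A,B),\\
|\ip{A-B}W|&\le H(A,B)\big(\fro{\sqrt A\circ W}+\fro{\sqrt B\circ W}\big).
\end{aligned}
\end{equation}
The matrix $W=(A-B)/(A+B)$ has $\|W\|_\infty\le1$, and
\begin{equation}\label{eq:witness}
H^2(A,B)\le\ip{A-B}W=\fro{\sqrt A\circ W}^2+\fro{\sqrt B\circ W}^2\le2H^2(A,B).
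\end{equation}
The function $s\mapsto I_s$ is concave, and is a sum of nonnegative terms, one for each edge. Hence $I_{1/2}\le I\le2I_{1/2}$. For a Poisson edge with means $p,q$, the term at $s=1/2$ is $(\sqrt p-\sqrt q)^2/2$. For a Bernoulli edge it has the same order, since the affinity is at least $1-\bar p$ and $(\sqrt{1-p}-\sqrt{1-q})^2\le(\sqrt p-\sqrt q)^2/(1-\bar p)$. Thus $I\asymp H^2$ for matrices with zero diagonal, with constants depending only on $\bar p$.

We use Grothendieck's inequality in the following form \cite{AN}. For vectors $u_j,v_k$ of length at most one,
\[
\sum_{j,k}A(j,k)\ip{u_j}{v_k}\le2\|A\|_{\infty\to1},\qquad \|A\|_{\infty\to1}:=\max_{x_j,y_k\in\{\pm1\}}x^\top Ay .
\]

\subsection{Proof of Lemma~\ref{lem:regular}}

The rank bound holds because $W$ has rank at most $L$. Under the MMSBM, $P$ has at most $Lr^M$ distinct rows. This gives (R1). Averaging over identical rows costs $2$ per class, which gives (R2).

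In general, let $\zeta_{ma}=\max_jZ_m(j,a)$. Classify node $j$ by its class in $W$ and, for each $(m,a)$, by which of the intervals
\[
[0,2^{-\ell}],\ (2^{-\ell},2^{1-\ell}],\ \dots,\ (1/2,1]
\]
contains $Z_m(j,a)/\zeta_{ma}$. Two nodes of one class satisfy $Z_m(j,a)\le2Z_m(j',a)+2^{-\ell}\zeta_{ma}$. By nonnegativity, $\zeta_{ma}(B_mZ_m^\top)(a,k)\le\bar p$. Hence $P_m(j,k)\le2P_m(j',k)+2^{-\ell}r\bar p$, and (R1) follows from the choice of $\ell$.

For (R2), put $\rho=MrL$, and give the column space of $P_S$ the $\ell_1$ norm. By Auerbach's lemma and the Hahn--Banach theorem, it has a basis $(e_a)$ with biorthogonal vectors $(f_a)$ such that $\|e_a\|_1=\|f_a\|_\infty=1$. The matrix $Y=\sum_ae_af_a^\top$ satisfies $YP_S=P_S$ and $\sum_j\|Y_j\|_\infty\le\rho$. At least half of its rows have $\|Y_j\|_\infty\le2\rho/|S|$, and therefore $\|Y_j\|_2^2\le2\rho\|Y_j\|_\infty$. Keep these rows, at total cost at most $3\rho^2$. Repeat the construction with $S$ replaced by the set of remaining rows, and pad the new rows with zeros. This ends after at most $\log_2(2d)$ rounds. \qed

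\subsection{Proof of Lemma~\ref{lem:smooth}}

We first show that
\begin{equation}\label{eq:sdp}
\tfrac12\|A\|_\flat\le\|A\|_{\rm sdp}\le2\|A\|_\flat .
\end{equation}
For the first inequality, write $W=xy^\top$ and scale so that $\|x\|_\infty=\|y\|_\infty=1$. Take $s=\lceil\|x\|_2^2\rceil\le2\|x\|_2^2$, and similarly $s'$. For the second, apply Grothendieck's inequality to the matrix with entries $A(j,k)\|u_j\|\|v_k\|$. It bounds the inner maximum by $2x^\top Ay$ for some $x,y$ with $|x_j|=\|u_j\|$ and $|y_k|=\|v_k\|$.

Next, let $\cost(Y)\le K$ and let $E,W$ be arbitrary. Then
\begin{align*}
\ip{YE}W=\sum_jY_jEW_j^\top
&\le\|E\|_\flat\sum_j\big(\sqrt q\,\|Y_j\|_2\|W_j\|_2+\sqrt h\,\|Y_j\|_\infty\|W_j\|_\infty\big)\\
&\le K\|E\|_\flat\big(\sqrt q\,\fro W+\sqrt h\,\|W\|_\infty\big).
\end{align*}
Therefore
\begin{equation}\label{eq:upgrade}
\|YE\|_\sharp\le K\|E\|_\flat ,
\end{equation}
and the same holds for multiplication by $Y^\top$ on the right.

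Now put $E=X-P$ and $e=\|E\|_\flat$. Since $X-YX=E-YE$, we have $\|X-YX\|_\flat\le(K+1)e$. By \eqref{eq:sdp}, the minimizer satisfies $\|X-\wh YX\|_\flat\le4(K+1)e$. Hence $F:=P-\wh YP$ has $\|F\|_\flat\le5(K+1)e$. Also $F=FY'^\top$, so \eqref{eq:upgrade} gives $\|F\|_\sharp\le5K(K+1)e$. Finally, $\wh YX-P=\wh YE-F$ and $\|\wh YE\|_\sharp\le Ke$. \qed

\subsection{Proof of Lemma~\ref{lem:filter}}

Minimize $\sum_{j,j'}A(j,j')c(j,j')$ over row-stochastic matrices $A$ with $\sum_{j'}\max_jA(j,j')\le K$. This is a linear program, and $\Pi_0$ is feasible. For a solution $A$, put $c_j=\sum_{j'}A(j,j')c(j,j')$, so that $\sum_jc_j\le\nu$. By Markov's inequality, the ball $\{j':c(j,j')\le2c_j\}$ carries at least half of the mass of row $j$.

Scan the points in increasing order of $c_j$. If the ball of $j$ meets the ball of an earlier center, assign $j$ to that center. Otherwise make $j$ a center. The balls of the centers are disjoint, and each contributes at least $1/2$ to $\sum_{j'}\max_jA(j,j')$. So there are at most $2K$ centers. A common point $j'$ of the balls of $j$ and $\pi(j)$ has $c(j,j')+c(j',\pi(j))\le4c_j$. \qed

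\subsection{Proof of Theorem~\ref{thm:fit}}

All constants in this proof are absolute. Work on the event of Lemma~\ref{lem:conc} below, with $\tau=C_0t$. The function $\dis_\kappa$ is jointly convex, so it does not increase when both arguments are averaged over a partition. Entrywise comparisons give
\begin{equation}\label{eq:dis}
\dis_2(A,B)\le2H^2(A,B),\qquad \dis_{\kappa\kappa'}(A,A'')\le\kappa\kappa'\{\dis_\kappa(A,A')+\dis_{\kappa'}(A',A'')\}.
\end{equation}
Put $\kappa=2^{25}$. We show by induction that
\begin{equation}\label{eq:invariant}
\dis_\kappa(P,Q)\le h .
\end{equation}
At the start $Q=0$. Lemma~\ref{lem:conc} with $x=y=\mathbf 1$ gives $\|P\|_1\le2\|X\|_1+3\tau\le h$.

\emph{Step 1: the error contracts.} Fix a block $S\times T$ on which $Q=q$. For $x\in\cK(S,s)$ and $y\in\cK(T,s')$, \eqref{eq:invariant} gives $\sum P(j,k)x_j^2y_k^2\le\kappa qss'+h$. Since $h\ge\tau$, Lemma~\ref{lem:conc} and the scaling used for \eqref{eq:sdp} give $\|X-P\|_\flat\le C\sqrt\tau$ on this block. By (R2) for $S$ and for $T$, Lemma~\ref{lem:smooth} applies. Thus $\|A-P\|_\sharp\le CK^2\sqrt\tau$ on the block.

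Take $W=(A_+-P)/(A_++P)$ on the block, and put $g=\ip{A_+-P}W$. Where $A<0$ we have $W\le0$, so $g\le\ip{A-P}W$. By \eqref{eq:invariant} and \eqref{eq:witness},
\[
q\fro W^2\le\kappa\fro{\sqrt P\circ W}^2+h\le\kappa g+h .
\]
Hence $g\le CK^2\sqrt\tau(\sqrt g+\sqrt h)$, and so $g\le C(K^4\tau+K^2\sqrt{\tau h})$. There are at most $4K^2$ blocks. By \eqref{eq:witness} and convexity,
\begin{equation}\label{eq:contract}
H^2(\wh P,P)+1\le h':=C\big(K^6\tau+K^4\sqrt{\tau h}\big).
\end{equation}
Since $h\ge C_1K^8t$, the ratio $h'/h$ is as small as we wish when $C_1$ is large.

\emph{Step 2: rounding loses a constant factor.} For $j,j'$ in the same class of (R1), we have $\dis_2(P_j,P_{j'})\le1/d$. Hence \eqref{eq:dis} gives
\[
c(j,j')\le C\big\{H^2(\wh P_j,P_j)+H^2(\wh P_{j'},P_{j'})+1/d\big\}.
\]
So Lemma~\ref{lem:filter} applies with $\nu=Ch'$. Let $\Pi$ be the new partition, and let $F$ have rows $F_j=\wh P_{\pi(j)}$. By \eqref{eq:dis}, $\dis_{64}(\wh P,F)\le Ch'$. Since $\Pi F=F$, averaging gives $\dis_{64}(\Pi\wh P,F)\le Ch'$. Therefore $\dis_{2^{12}}(\wh P,\Pi\wh P)\le Ch'$. Transposing and averaging again gives $\dis_{2^{12}}(\Pi\wh P,\Pi\wh P\Pi)\le Ch'$. Together with $\dis_2(P,\wh P)\le2h'$, these bounds yield
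\[
\dis_\kappa(P,\Pi\wh P\Pi)\le Ch'\le h/2 .
\]
This closes the induction.

The last round has $h=h_*$, so \eqref{eq:contract} gives the first claim. For the final $Q$ and $\Pi$, we have $\dis_\kappa(P\Pi,Q)\le\dis_\kappa(P,Q)\le h_*$. The second claim follows from \eqref{eq:dis}. \qed

\subsection{Proof of Theorem~\ref{thm:refine}}

\begin{lemma}\label{lem:test}
Let $P,P',\wh P,\wh P'$ be fixed symmetric matrices with zero diagonal and entries in $[0,\bar p]$. Put $I=I(P,P')$, and suppose $H^2(\wh P,P)\vee H^2(\wh P',P')\le\delta I$ with $\delta\le1$. For large $L$, the truncated test based on $(\wh P,\wh P')$ has error probability at most
\[
\exp\big\{-(1-C/L-C_L\sqrt\delta)I\big\}
\]
under both $f_P$ and $f_{P'}$. Here $C$ depends only on $\bar p$, and $C_L$ only on $\bar p$ and $L$.
\end{lemma}

\begin{proof}
Let $s\in[1/L,1-1/L]$. For all $A,A'$ with entries in $[0,\bar p]$, we claim that
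\begin{equation}\label{eq:clip}
I_s(A,A')-Ce^{-L}H^2(A,A')\le F_s(\phi_{A,A'};A,A'),\qquad \sup_\phi F_s(\phi;A,A')\le I_s(A,A').
\end{equation}
The second bound is H\"older's inequality. It is an equality on each edge at the untruncated value $\eta(q)-\eta(p)$, where $p,q$ are the two means, with limits understood if $pq=0$. Suppose this value exceeds $L^2$. Then $q\ge4p$, so $q\le4(\sqrt q-\sqrt p)^2$. The derivative of the edge's contribution to $F_s$ at $\phi=x$ is
\[
s(1-s)\{\psi_q'(-(1-s)x)-\psi_p'(sx)\}\le C(1-s)qe^{-(1-s)x}.
\]
Its integral over $x>L^2$ is at most $Cqe^{-L}$. Values below $-L^2$ are symmetric. This proves \eqref{eq:clip}.

Next, $\fro{\sqrt A\circ\phi_{A,A'}}\le C_LH(A,A')$. On edges where the two means are within a factor of four, this follows from the mean value theorem. On the other edges it follows from the truncation. Let $\phi=\phi_{P,P'}$ and $\wh\phi=\phi_{\wh P,\wh P'}$. The four mean matrices are within distance $C\sqrt I$ of one another. So \eqref{eq:basic} gives $\fro{\sqrt A\circ\varphi}\le C_L\sqrt I$ for each of them and each $\varphi\in\{\phi,\wh\phi\}$. Also $|\partial_p\psi_p(x)|\le C_L|x|$ for $|x|\le L^2$. By \eqref{eq:basic}, for $|x|\le1$,
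\begin{equation}\label{eq:perturb}
|\Psi_P(x\varphi)-\Psi_{\wh P}(x\varphi)|\le C_L\|(P-\wh P)\circ\varphi\|_1\le C_L\sqrt\delta\,I,
\end{equation}
and likewise for $P'$.

Consider the sequence
\[
F_s(\wh\phi;\wh P,\wh P'),\quad I_s(\wh P,\wh P'),\quad F_s(\phi;\wh P,\wh P'),\quad F_s(\phi;P,P'),\quad I_s(P,P').
\]
By \eqref{eq:clip} and \eqref{eq:perturb}, each term is at least the next one minus $(Ce^{-L}+C_L\sqrt\delta)I$. Since $I_s$ is concave and nonnegative, some grid point has $I_s(P,P')\ge(1-2/L)I$. The chosen $s$ therefore satisfies $F_s(\wh\phi;\wh P,\wh P')\ge(1-C/L-C_L\sqrt\delta)I$.

Finally, apply the exponential Markov inequality to \eqref{eq:test}, with parameter $s$ under $f_P$ and $-(1-s)$ under $f_{P'}$. By \eqref{eq:perturb}, both errors are at most $\exp\{-F_s(\wh\phi;\wh P,\wh P')+C_L\sqrt\delta I\}$.
\end{proof}

We now prove the theorem. For each pair of components, fix $s$ with $I_s\ge(1-L^{-1/2})I$. A pair of nodes lies outside the main copy with probability at most $2M/L$. By Markov's inequality, with probability at least $1-2M^3L^{-1/2}$, the main copy retains a fraction $1-2L^{-1/2}$ of every pairwise Chernoff information. Choose $L$ so that this failure probability is at most $\epsilon/8$, and so that $2L^{-1/2}+C/L\le\epsilon/4$ for the constant $C$ of Lemma~\ref{lem:test}.

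Condition on the colours, the halves and the sets $\cT_m$. The main copy is independent of the initialization. Write $P_m^\circ$ for its component means. By Lemma~\ref{lem:regular}, Theorem~\ref{thm:fit} and convexity, with probability at least $1-2Me^{-d}$ the estimates from both halves satisfy
\[
H^2(\wh P_m,P_m^\circ)\lesssim\frac{\Lambda d}n+\frac1n\sum_{i\in\cT_m}D_{z_i^*m}.
\]
Here $d$ is large, because $C\le I^*\lesssim d^2$. With $c$ small and $C$ large in the theorem, the left side is at most $\delta I^*$ for any prescribed $\delta>0$. For small $\delta$, the two halves are then matched correctly.

The estimates from one half are independent of the layers in the other. By Lemma~\ref{lem:test}, given accurate estimates, each of these layers is mislabelled with probability at most $M\exp(-(1-\epsilon/2)I^*)$. By Markov's inequality, the fraction of errors in that half exceeds $\exp(-(1-\epsilon)I^*)$ with probability at most $Me^{-\epsilon I^*/2}$. The failure probabilities sum to at most $\epsilon$. \qed

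\subsection{Proof of Lemma~\ref{lem:oracle}}

We use the change of measure in \cite{LLX}. Put $\gamma=I^{-1/4}$, and let $s$ maximize $I_s$ on $[\gamma,1-\gamma]$. Let $f_*\propto f_P^{1-s}f_{P'}^s$, and let $\ell=\log(f_{P'}/f_P)$ on its support. The edges are independent under $f_*$. An edge with means $p,q$ is deterministic if $pq=0$. Otherwise it contributes at most
\[
Cp^{1-s}q^s\log^2(q/p)\le C\gamma^{-2}(\sqrt p-\sqrt q)^2
\]
to the variance of $\ell$. So this variance is at most $C\gamma^{-2}I$.

The mean of $\ell$ is $\bar\ell=-\partial_sI_s$. It is zero if $s$ is interior. By concavity and nonnegativity of $I_s$, it lies in $[0,2I]$ if $s=\gamma$, and in $[-2I,0]$ if $s=1-\gamma$. In all cases $\min\{-s\bar\ell,(1-s)\bar\ell\}\ge-2\gamma I$. Chebyshev's inequality gives
\[
\sum_x\min\{f_P(x),f_{P'}(x)\}=e^{-I_s}\,\E_{f_*}e^{\min\{-s\ell,(1-s)\ell\}}\ge\tfrac34\exp\big(-I-2\gamma I-C\gamma^{-1}\sqrt I\big).
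\]
The left side is the smallest possible sum of the two errors. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

Take $k=2a+b$, choose $0<\delta'<\min\{a\delta,b/2\}$, and put $T=\lceil N^{k/2-\delta'}\rceil$. Then $T/d\to\infty$. We use the standard device of grouping variables. Identify the layers with $[N]^b$, and the nodes with two copies of $[N]^a$, called left and right. A sample then names a layer $i$, a left node $j$ and a right node $l$. In the planted case its sign has mean $z_i\sigma_j\sigma_l'/2$, where each factor is the product of the hidden signs in the corresponding group. With probability $1-o(1)$, each of $z,\sigma,\sigma'$ has a fraction $1/2+o(1)$ of positive entries.

Draw a ${\rm Poisson}(T)$ number of samples; $2T$ samples suffice with probability $1-o(1)$. For each sample with positive sign, add one count to the pair $(j,l)$ in layer $i$. Put $\rho=2T/(nd^2)=o(1)$, and give every pair within one side an independent ${\rm Poisson}(\rho)$ count. In the planted case, given the hidden vectors, all counts are independent. The left--right counts are Poisson with mean $\rho(1+z_i\sigma_j\sigma_l'/2)$. For binary networks, replace each count by the indicator that it is positive.

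The result is an MMSBM with two components and four communities. Its edge means are within a factor of three, and
\[
I^*\asymp d^2\rho\asymp N^{-\delta'}d/\sqrt n\gg d^{1-\delta}/\sqrt n .
\]
An algorithm as in the theorem would therefore return $\wh z\in\{\pm1\}^n$ with $|\ip{\wh z}z|\ge0.02n$, with probability at least $2/3-o(1)$.

Take $T$ fresh samples $(i,j,l,\xi)$, and form a matrix $A$ by adding $\xi\wh z_i$ to entry $(j,l)$ for each of them. In the planted case, $\sigma^\top A\sigma'$ is a sum of $T$ independent signs with mean $\ip{\wh z}z/(2n)$. So $\|A\|_{\infty\to1}\ge T/200$ with probability at least $2/3-o(1)$. In the null case, Hoeffding's inequality and a union bound give $\|A\|_{\infty\to1}=O(\sqrt{Td})=o(T)$ with probability $1-o(1)$. By Grothendieck's inequality, this norm can be approximated within a factor of two in polynomial time. This contradicts the hypothesis. \qed

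\section{Initialization and concentration arguments}

\subsection{A uniform Bernstein bound}

For $S\subseteq[d]$ and $s\in[d]$, let $\cK(S,s)$ be the set of vectors supported on $S$ with $\|x\|_\infty\le1$ and $\|x\|_2^2\le s$.

\begin{lemma}\label{lem:conc}
Let $X$ and $P$ be as in Theorem~\ref{thm:fit}, let $t\ge d$, and put $\tau=C_0t$ for a large absolute constant $C_0$. With probability at least $1-e^{-t}$, for all $S,T,s,s'$,
\[
\sup_{x,y}|x^\top(X-P)y|\le\sqrt{\tau v}+\tau,\qquad v:=\sup_{x,y}\sum_{j,k}P(j,k)x_j^2y_k^2,
\]
where both suprema are over $x\in\cK(S,s)$ and $y\in\cK(T,s')$.
\end{lemma}

\begin{proof}
Fix $x,y$, and split $X$ into its upper and strictly lower triangular parts. Each part has independent entries. Bernstein's inequality gives $|x^\top(X-P)y|\le C(\sqrt{vu}+u)$ with probability at least $1-4e^{-u}$. The set $\cK(S,s)$ is the unit ball of a norm on $\R^S$, so it has a $1/4$-net in that norm with at most $9^d$ points. The supremum of a bilinear form is at most twice its maximum over the two nets. Take $u=Ct$ and a union bound over at most $d^2\,4^d\,81^d$ choices.
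\end{proof}

\subsection{Proof of Theorem~\ref{thm:init}}

Call an event \emph{likely} if its failure probability can be made smaller than any prescribed number, by first choosing $L$ large and then choosing the other constants. The number of such events used below depends only on $M$. The constant in $I^*\ge CJ$ and $n\ge C$ is chosen last. The conclusion of Theorem~\ref{thm:fit} is likely, since $d$ is large.

The colours of distinct pairs are uniform and pairwise independent, and each entry contributes at most $\bar p$ to $D_{mm'}$. By Chebyshev's inequality, it is likely that the component means on every reserved copy satisfy
\begin{equation}\label{eq:copy}
D_{mm'}/(2L)\le H^2(W\circ P_m,W\circ P_{m'})\le D_{mm'}\qquad\text{for all }m,m'.
\end{equation}
Condition on such a colouring.

Say that a set of layers $\cT$ \emph{represents} a nonempty group $\cG\subseteq[M]$ if it contains at least $4n_0$ layers of each $m\in\cG$, and
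\begin{equation}\label{eq:stray}
\sum_{i\in\cT:\,z_i^*\notin\cG}\ \max_{m\in\cG}D_{z_i^*m}\le n .
\end{equation}
The layers in this sum are called \emph{strays}. There are $O(n/I^*)$ of them. Put $D=\max_{m,m'\in\cG}D_{mm'}$. If $|\cG|\ge2$, then $D\gtrsim I^*$, so $(\sqrt D+J)/D$ is as small as we wish.

\begin{lemma}\label{lem:split}
Let $\cT$ represent $\cG$ and be independent of the two copies used by Split. The following statements are likely.
\begin{enumerate}
\item[(i)] $\wh D\lesssim D+J$.
\item[(ii)] If $|\cG|\ge2$, then $\wh D\ge D/(10L)$. Moreover, the cut divides $\cG$ into two nonempty groups. Each component in $\cG$ keeps at least a quarter of its layers in $\cT$ on its own side, and at most $n/(MD)$ layers with labels in $\cG$ fall on the wrong side.
\end{enumerate}
\end{lemma}

Assuming the lemma, we prove the following by induction. When there are $t$ sets, the components are partitioned into $t$ corresponding groups. Each component has at least $n/(\alpha4^t)$ layers in its own set, and each sum in \eqref{eq:stray} is at most $(t-1)n/M$.

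For $t=1$ this is likely, by the random choice of the half. For $t<M$, every set represents its group, and some group has at least two members. Such a group has score $\gtrsim I^*$, while a singleton has score $\lesssim J$. So the set that is cut has at least two components, and (ii) applies to it. The terms of the old strays do not increase. The new strays add at most $D\cdot n/(MD)=n/M$. This closes the induction, and the case $t=M$ is the theorem. \qed

\subsection{The weighted inner products}

In this subsection $|\cG|\ge2$. We write $X_i$ and $P_m$ for the data and the component means on the first copy.

\begin{lemma}\label{lem:gram}
It is likely that one can delete $O\big(n(\sqrt D+J)/D\big)$ layers from $\cN_3$ so that no class from step~3 of Split contains layers of two components $m,m'\in\cG$ with $D_{mm'}\ge D/(100L)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the folds.} Let $x_m$ be the expected number of layers of component $m$ in one fold, given $u$. For each $m$, at most one value of $u$ gives $L^{-1/2}<x_m<L^{1/2}$. So with probability at least $1-M/L$ there is no such component. By the Markov and Chebyshev inequalities, it is then likely that every component is either absent from all four folds, or has between $x_m/2$ and $3x_m/2$ layers in each. The components in $\cG$ are of the second kind, with $x_m\ge4n_0L^{-u}\gtrsim n$.

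Condition on such folds. Let $\mu$ be the sum of the mean matrices of all layers in the four folds. The corresponding sum over any one fold is of order $\mu$ in every entry. By Theorem~\ref{thm:fit}, it is therefore likely that
\begin{equation}\label{eq:envelope}
\|(\mu\Pi-C\mu)_+\|_1\lesssim\Lambda d .
\end{equation}
Condition also on $\Pi$. The weights $w=1/V$ depend only on fold~2. Write $\ip AB_w=\sum_\omega w(\omega)A(\omega)B(\omega)$. Pairs with $\mu(\omega)=0$ contribute nothing to the noise terms below, and are omitted there.

\emph{Step 2: the weights are not too large.} A sum $N$ of independent Bernoulli or Poisson variables satisfies $\PP(N<\E N/2)\le e^{-\E N/8}$. Hence $\E(1+N)^{-4}\lesssim(\E N)^{-4}$. Since $V^2\ge R\circ R^\top$, the Cauchy--Schwarz inequality gives
\[
b(j,k):=\mu(j,k)^2\{\E w(j,k)^4\}^{1/2}\lesssim\frac{\mu(j,k)^2}{(\mu\Pi)(j,k)\,(\mu\Pi)(k,j)} .
\]
On a block $S\times T$, divide each entry of $\mu$ by the square roots of its row sum and its column sum within the block. The resulting matrix has operator norm at most one, by Cauchy--Schwarz, and rank at most $MrL$. So its squared Frobenius norm is at most $MrL$, and the right side above sums to at most $MrL|S||T|$ over the block. Thus
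\begin{equation}\label{eq:b}
\sum_\omega b(\omega)\lesssim d^2\le nJ^2 .
\end{equation}
Since $V\ge U$, we also have
\begin{equation}\label{eq:wtail}
\PP\{w(\omega)>C/\mu(\omega)\}\le e^{-c\mu(\omega)} .
\end{equation}

\emph{Step 3: the weights keep the signal.} Let $m,m'\in\cG$ have $D_{mm'}\ge D/(100L)$, and put $W=(P_m-P_{m'})/(P_m+P_{m'})$. By \eqref{eq:witness} and \eqref{eq:copy}, $\ip{P_m-P_{m'}}W\asymp D$. By \eqref{eq:basic} and \eqref{eq:stray},
\[
\fro{\sqrt\mu\circ W}^2\lesssim\sum_{i\in\cT}(D+D_{z_i^*m})\lesssim nD .
\]
The terms $1/|\mathcal C(k)|$ in $R$ sum to at most $2Kd\lesssim\Lambda d$. The rest of $R$ has mean $O(\mu\Pi)$. So \eqref{eq:envelope} gives $\E\fro{\sqrt V\circ W}^2\lesssim nD+\Lambda d\lesssim nD$. By the Cauchy--Schwarz and Markov inequalities, it is likely that
\begin{equation}\label{eq:signal}
\|P_m-P_{m'}\|_w^2\gtrsim\frac{\ip{P_m-P_{m'}}W^2}{\fro{\sqrt V\circ W}^2}\gtrsim\frac Dn .
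\end{equation}

\emph{Step 4: decomposition and linear noise.} Fix $m_0\in\cG$. Put $\Delta_m=P_m-P_{m_0}$ and $E_i=X_i-P_{z_i^*}$. Centering removes all terms that depend only on the row or only on the column. So $G$ is the centered version of the matrix with entries
\begin{equation}\label{eq:decomp}
\ip{\Delta_{z_i^*}}{\Delta_{z_{i'}^*}}_w+\ip{E_i}{\Delta_{z_{i'}^*}}_w+\ip{\Delta_{z_i^*}}{E_{i'}}_w+\ip{E_i}{E_{i'}}_w .
\end{equation}
Let $\Gamma$ be the centered version of the first term. Centering increases $\|\cdot\|_{\infty\to1}$ by a factor of at most four.

Suppose component $m$ has $n_m\ge1$ layers in the four folds. Since $n_{m_0}\gtrsim n$, we have $P_m+P_{m_0}\lesssim\mu/n_m$. Hence, entrywise,
\[
\Delta_m^2\lesssim\frac{\mu}{n_m}\big(\sqrt{P_m}-\sqrt{P_{m_0}}\big)^2,\qquad \Delta_m^2\lesssim\frac{\mu^2}{n_m^2}.
\]
By \eqref{eq:wtail}, $\E w^2\lesssim\mu^{-2}+(\E w^4)^{1/2}e^{-c\mu}$. Together with \eqref{eq:b}, this gives
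\[
\sum_{i\in\cN_3}\E\ip{E_i}{\Delta_m}_w^2\le\sum_\omega\mu\,\Delta_m^2\,\E w^2\lesssim\frac{D_{mm_0}}{n_m}+\frac{nJ^2}{n_m^2}.
\]
By \eqref{eq:stray}, $n_mD_{mm_0}\le n(D+1)$. So the second term of \eqref{eq:decomp} has expected entrywise $\ell_1$ norm at most
\[
C\sum_mn_m\sqrt n\Big(\frac{D_{mm_0}}{n_m}+\frac{nJ^2}{n_m^2}\Big)^{1/2}\lesssim n(\sqrt D+J).
\]
The third term satisfies the same bound.

\emph{Step 5: quadratic noise.} For a pair $\omega$, let $e=(E_i(\omega))_{i\in\cN_3}$ and $e'=(E_i(\omega))_{i\in\cN_4}$; we suppress $\omega$ from the notation. We must bound
\[
\Xi:=\E\max_{x,y}\sum_\omega w\,\ip xe\ip y{e'},
\]
where $(x,y)$ ranges over at most $2^n$ pairs of sign vectors. By symmetrization in each of the two folds, we may multiply all the variables $E_i(\omega)$ by independent random signs, at the cost of a factor of four. Condition on everything but these signs, and put
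\[
a_1=w\|e\|_1\|e'\|_1,\qquad a_2=w\|e\|_2\|e'\|_2\le a_1 .
\]
For fixed $x,y$, the summands are independent, and each is at most $a_1$ in absolute value. Each is also $w$ times a product of two independent sub-Gaussian variables, with variance proxies $\|e\|_2^2$ and $\|e'\|_2^2$. So its moment generating function at $\lambda>0$ is at most $(1-\lambda^2a_2^2)^{-1/2}\le e^{\lambda^2a_2^2}$ when $\lambda a_2\le1/2$. Otherwise it is at most $e^{\lambda a_1}\le e^{2\lambda^2a_1^2}$. The exponential bound for a finite maximum now gives
\begin{equation}\label{eq:chaos}
\Xi\lesssim\frac n\lambda+\lambda\sum_\omega\E a_2^2+\lambda\sum_\omega\E\big[a_1^2\,\mathbf 1\{\lambda a_2>1/2\}\big].
\end{equation}

Take $\lambda=c/J$ for a small constant $c$. We claim that both expectations on the right are $O(b(\omega))$. The first is at most $\mu^2\E w^2\le b$. For the second, note that the means are bounded, so $\E|E_i(\omega)|^k\le C_kP_{z_i^*}(\omega)$ for each $k\ge1$. If $\mu\le1$, then $\E\|e\|_1^2\lesssim\mu$, and $\E a_1^2\lesssim b$.

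If $\mu>1$, then $\E\|e\|_1^4\lesssim\mu^4$. Also $\|e\|_2^2$ has mean at most $\mu$ and eighth central moment $O(\mu^4)$, so $\PP(\|e\|_2^2>2\mu)\lesssim\mu^{-4}$. For small $c$, the event $\lambda a_2>1/2$ forces one of $w>C/\mu$, $\|e\|_2^2>2\mu$ or $\|e'\|_2^2>2\mu$. By \eqref{eq:wtail}, it has probability $O(\mu^{-4})$. Since $w,e,e'$ are independent, Cauchy--Schwarz bounds the expectation by $C(\E w^4)^{1/2}\mu^4\mu^{-2}=Cb$.

By \eqref{eq:b} and \eqref{eq:chaos}, $\Xi\lesssim nJ$.

\emph{Step 6: rounding.} By Steps 4 and 5 and Markov's inequality, it is likely that
\[
\|G-\Gamma\|_{\infty\to1}\lesssim\nu:=n(\sqrt D+J).
\]
The entries of $\Gamma$ depend only on the labels of the row and the column. Averaging over equal labels has cost at most $2M$. So Lemma~\ref{lem:smooth}, with $q=0$ and $h=1$, gives $\|\wh G-\Gamma\|_1\lesssim\nu$. Lemma~\ref{lem:filter} and the triangle inequality then give
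\[
\sum_{i\in\cN_3}\|\Gamma_i-\wh G_{\pi(i)}\|_1\lesssim\nu .
\]
Index the entries of $\Gamma$ by labels. Centering preserves the identity
\[
\Gamma(m,m)-\Gamma(m',m)-\Gamma(m,m')+\Gamma(m',m')=\|P_m-P_{m'}\|_w^2 .
\]
Each component of $\cG$ has $\gtrsim n$ layers in $\cN_4$. By \eqref{eq:signal}, two rows of $\Gamma$ with labels as in the lemma are therefore at $\ell_1$ distance at least $cD$. Delete the layers with $\|\Gamma_i-\wh G_{\pi(i)}\|_1\ge cD/2$. There are $O(\nu/D)$ of them.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:split}}

Now write $P_m$ for the component means on the second copy, which is independent of the classes from step~3. For a kept class $\mathcal A$, let $\bar P_{\mathcal A}$ be the average of $P_{z_i^*}$ over $i\in\mathcal A$. We have $|\mathcal A|\gtrsim n$. By Theorem~\ref{thm:fit}, convexity and \eqref{eq:stray}, it is likely that for all kept classes and all $m\in\cG$,
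\begin{equation}\label{eq:cells}
H^2(\wh P_{\mathcal A},\bar P_{\mathcal A})\lesssim J,\qquad
H^2(\bar P_{\mathcal A},P_m)\le\frac1{|\mathcal A|}\sum_{i\in\mathcal A}D_{z_i^*m}\le D+C .
\end{equation}
This proves (i).

\emph{The score.} Suppose $|\cG|\ge2$, and choose $m,m'\in\cG$ with $D_{mm'}=D$. After the deletions in Lemma~\ref{lem:gram}, at least $n_0L^{-u}$ layers of component $m$ remain in $\cN_3$. There are at most $2M$ classes, so some kept class $\mathcal A$ contains one of them. Separating the undeleted layers, the deleted layers and the strays of $\mathcal A$ gives
\[
H^2(\bar P_{\mathcal A},P_m)\le\frac D{100L}+C(\sqrt D+J)+C\le\frac D{50L}.
\]
The same holds for $m'$ and some kept class. By \eqref{eq:copy}, \eqref{eq:cells} and the triangle inequality, $\wh D\ge D/(10L)$.

\emph{The scalar statistics.} Put $\beta_m=\ip\phi{P_m}$. By \eqref{eq:witness}, $\ip\phi{\wh P-\wh P'}\ge\wh D$. By \eqref{eq:basic}, \eqref{eq:witness} and \eqref{eq:cells}, we have $\fro{\sqrt A\circ\phi}^2\lesssim D$ whenever $A$ is some $\wh P_{\mathcal A}$, some $\bar P_{\mathcal A}$, or $P_m$ with $m\in\cG$. By \eqref{eq:basic}, the averages of $\beta_{z_i^*}$ over the two selected classes therefore differ by at least $\wh D-C\sqrt{JD}$.

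For a stray $i$ and $m\in\cG$, \eqref{eq:basic} also gives $|\beta_{z_i^*}-\beta_m|\lesssim D_{z_i^*m}+\sqrt{D_{z_i^*m}D}$. By \eqref{eq:stray}, replacing the labels of the strays by $m$ changes these averages by $O(\sqrt D)$. Hence the numbers $\beta_m$, $m\in\cG$, have range at least $\wh D/2$. With $v=\wh D/(20M)$, two consecutive ones differ by at least $10v$.

Call a layer $i\in\cN_0$ \emph{typical} if $z_i^*\in\cG$ and $|y_i-\beta_{z_i^*}|\le v$. The layers in $\cN_0$ are independent of $\phi$. If $z_i^*\in\cG$, then $y_i$ has mean $\beta_{z_i^*}$ and variance $O(D)$, and $\|\phi\|_\infty\le1$. By Bernstein's inequality, such a layer is atypical with probability at most $2e^{-cD}$. It is thus likely that at most $n/(MD)$ of them are atypical. Including the strays, fewer than $n_0$ layers of $\cN_0$ are then atypical.

It is also likely that $\cN_0$ holds at least three quarters of the layers in $\cT$ of each $m\in\cG$. So at least half of these layers, and hence at least $2n_0$, are typical.

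\emph{The cut.} The gap of length $10v$ contains an open interval of length $8v$ with fewer than $n_0$ of the $y_i$ inside, and at least $2n_0$ on each side. Hence the interval chosen in step~5 has length at least $8v$. Its interior contains fewer than $n_0$ points. No $\beta_m$ with $m\in\cG$ can be at distance less than $3v$ from its midpoint, since otherwise all typical layers of $m$ would lie in the interior. So every typical layer falls on the same side of the cut as its own $\beta_m$. Each side contains at least $n_0$ layers, and therefore a typical one. Both groups are thus nonempty, which proves (ii). \qed

\end{document}
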